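\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt}
\newcommand{\up}{\mathord\uparrow}
\newcommand{\dn}{\mathord\downarrow}
\newcommand{\Up}{\mathord\Uparrow}
\newcommand{\Down}{\mathord\Downarrow}
\newcommand{\OO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\uu}{\mathfrak u}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Idl}{\operatorname{Idl}}
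\newcommand{\intr}{\operatorname{int}}
\newcommand{\RW}{\mathrm{RW}}
\newcommand{\Test}{\mathbb X^{\top}_{\bot}}

\title{Function spaces, finite separation, and the Lawson--Mislove problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Problem 544 of Lawson and Mislove asks for which core compact spaces $X$ and domains $L$ the function space $[X\to L]$ is a Lawson-compact domain. First, we answer it for every $X$ and every pointed $L$. For L-domains the answer is a strict infinite hierarchy of connectedness conditions on $X$, indexed by finite retracts of $L$. For all other pointed domains, $X$ must be a core coherent web space, and the remaining condition is a two-variable form of Jung's finite separation, which is automatic for RB-domains. Targets without a least element are reduced to pointed ones, except for one specified class. Second, we show that the recent theorem of Luan and Li on web spaces is optimal: a dcpo has Lawson-compact continuous function spaces from all stably compact web spaces exactly when it is an RB-domain. Dually, a space has such function spaces into all Lawson-compact domains exactly when its sobrification is an RB-domain. As an application, the function space from a Lawson-compact algebraic domain to an FS-domain need not be continuous. This settles the remaining half of a question of Shen, Ho, Xi and Zhao.
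\end{abstract}

\tableofcontents

\section{Introduction}

Domain theory represents data types by ordered sets whose elements are approximated from below, and function types by spaces of continuous maps. A function space need not inherit the continuity or the Lawson-compactness of its target. Deciding when it does is central to the classification of Cartesian closed categories of domains \cite{AJ,Jung89,Jung90}. We call a pair $(X,L)$, consisting of a space and a dcpo, \emph{admissible} if $[X\to L]$ is a Lawson-compact domain in the pointwise order.

\medskip
\noindent\textbf{1.1 The Lawson--Mislove problem.}
Problem 544 of \cite{LM} asks for a description of the admissible pairs in which $X$ is core compact and $L$ is a domain. Most earlier results concern a whole class of targets at once. Kou and Luo \cite{KL} identified the spaces admissible with all pointed Lawson-compact L-domains as the RW-spaces, and Lawson and Xu \cite{LX} studied maximal pairs of classes. Xi, Xu and Lawson \cite{XXL} treated coherent domains as sources and pointed RB-domains as targets.

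The closest work is that of Luan and Li \cite{LL}. Their main theorem says that $X$ is admissible with every RB-domain if and only if $X$ is a compact, core compact, core coherent web space. They deduce a solution of Problem 544 when $L$ is a pointed RB-domain and $X$ is an RW$^*$-space, that is, an RW-space covered by finitely many open principal filters. We remove the restriction on $X$ and the RB hypothesis on $L$.

For $k\geq2$, let $B_k$ be the Boolean lattice on $k$ atoms with its top replaced by two incomparable copies. A space has \emph{property $\RW_k$} if, whenever $U_i\ll V_i$ $(1\leq i\leq k)$ in its lattice of open sets, the clopen subsets of $\bigcap_iV_i$ have only finitely many traces on $\bigcap_iU_i$. We call $(X,L)$ an \emph{FS-pair} if each continuous $f:X\to L$ is a directed supremum of maps finitely separated from $f$ (Definition~\ref{def:fs}).

\begin{mainthm}
Let $X$ be a nonempty space and $L$ a pointed dcpo with at least two elements. Then $(X,L)$ is admissible if and only if $X$ is core compact, $L$ is a Lawson-compact domain, and one of the following holds:
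\begin{enumerate}
\item $L$ is an L-domain, and $X$ has property $\RW_k$ for every $k\geq2$ such that $B_k$ is a retract of $L$;
\item $L$ is not an L-domain, $X$ is a core coherent web space, and $(X,L)$ is an FS-pair.
\end{enumerate}
\end{mainthm}

If $L$ is an RB-domain, the FS-pair condition can be omitted. The answer for each single pointed RB-domain is then one of the classes in Table~\ref{tab}, and these form a strictly decreasing infinite chain.

Theorem~\ref{thm:nonpointed} reduces targets without a least element to the pointed case, with one exception. We do not decide the pairs in which two minimal elements of $L$ have a common upper bound, the principal filters of all minimal elements are L-domains, and $X$ is not a core coherent web space.

\medskip
\noindent\textbf{1.2 Maximal classes.}
The FS-pair condition involves $X$ and $L$ jointly. The next result determines when it holds for every partner. In particular, the theorem of Luan and Li extends to no target outside the RB-domains, not even to an FS-domain. No least element is assumed here.

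\begin{mainthm}\leavevmode
\begin{enumerate}
\item A dcpo is admissible with every compact, core compact, core coherent web space if and only if it is an RB-domain.
\item A space is admissible with every Lawson-compact domain if and only if its sobrification is an RB-domain with the Scott topology.
\end{enumerate}
\end{mainthm}

The ``if'' parts are due to Luan and Li \cite[Theorems 3.25 and 5.24]{LL}, who also prove (ii) for sources already known to be FS-domains \cite[Theorem 5.28]{LL}. He, Li, Zhou and Zhou \cite{HLZZ} characterize RB-domains among continuous sources by using all meet-continuous targets, and they recall a result of Chen that uses all continuous targets. In (ii) the source is an arbitrary space. So we must also exclude the web spaces that are not C-spaces, which exist by \cite[Section 4]{LL}.

Shen, Ho, Xi and Zhao \cite[Question 8.1]{SHXZ} asked whether the function spaces in both directions between an FS-domain and a Lawson-compact domain are continuous. A counterexample with an FS source is given in \cite{LL}. Our proof of (i) gives one with an FS target.

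\medskip
Section~2 fixes notation and gives a test for admissibility. Section~3 deals with L-domains. Section~4 introduces FS-pairs, proves the classification, and treats targets without a least element. Section~5 proves the maximality theorems.

\section{Preliminaries}

Our general references are \cite{AJ,CLD,Gou}. The spaces and dcpos in a pair are nonempty. A \emph{domain} is a continuous dcpo, and dcpos carry the Scott topology. Retracts are Scott-continuous retracts. We write $\Up a=\{y:a\ll y\}$ and $\Down a=\{y:y\ll a\}$, and the subscript $\bot$ adjoins a new least point. An \emph{L-domain} is a domain whose principal ideals are complete lattices.

A \emph{deflation} is a Scott-continuous map below the identity with finite image. A domain is an \emph{RB-domain} if its identity is a directed supremum of deflations. It is an \emph{FS-domain} if its identity is a directed supremum of Scott-continuous maps $\delta$, each having a finite set $M$ such that every $y$ satisfies $\delta(y)\leq m\leq y$ for some $m\in M$. RB-domains are FS-domains, FS-domains are Lawson-compact, and retracts of RB-domains are RB-domains.

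Spaces are ordered by specialization, and ``sobrification'' includes the $T_0$-reflection. A space $X$ is \emph{core compact} if its lattice $\OO(X)$ of open sets is continuous. It is \emph{core coherent} if $U_1\ll V_1$ and $U_2\ll V_2$ imply $U_1\cap U_2\ll V_1\cap V_2$. Following Ern\'e \cite{Erne}, it is a \emph{web space} if $x\in\intr\up(V\cap\dn x)$ whenever $x\in V\in\OO(X)$. It is a \emph{C-space} if, in the same situation, $x\in\intr\up y$ for some $y\in V$. The sober C-spaces are exactly the domains. A domain is Lawson-compact exactly when it is compact and core coherent.

We use the following known facts.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item Retracts, liftings, finite products and finite disjoint sums of Lawson-compact domains are Lawson-compact domains. Hence, if $(X,L)$ is admissible, then $L$ is a Lawson-compact domain and $(X,M)$ is admissible for every retract $M$ of $L$.
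\item A Lawson-compact domain has finitely many minimal elements. They are compact, and every element lies above one of them. In any domain the sets $\dn y$, and $\up\rho$ for compact $\rho$, are retracts: send all other elements to $y$, respectively $\rho$. They inherit the relation $\ll$.
\item Let $C\subseteq X$ be closed, and let $u:C\to L$ and $v:X\to L$ be continuous with $u\leq v$ on $C$. Then the map equal to $u$ on $C$ and to $v$ elsewhere is continuous.
\item For a domain $L$, sobrification of $X$ changes neither $\OO(X)$ nor $[X\to L]$. In a sober core compact space, $U\ll V$ if and only if some compact saturated set lies between $U$ and $V$. If the space is also core coherent, its compact saturated sets are compact in the \emph{patch topology}, which is generated by the open sets and the complements of compact saturated sets \cite[Section VI-6]{CLD}.
\item In a core compact web space, for every $n\geq1$ and $x\in V\in\OO(X)$ there is an open $W$ with $x\in W\subseteq V$ such that each cover of $V$ by $n$ open sets has a member containing $W$. This is the $(n+1)$-distributivity of $\OO(X)$ \cite[Proposition 3.2 and Theorem 3.3]{LL}.
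\item For a pointed poset $P$, the ideal completion $\Idl(P)$ is Lawson-compact if and only if the upper bounds of any two elements form a finitely generated upper set.
\end{enumerate}

For the rest of this section, $X$ is core compact and $L$ is a pointed domain. A \emph{constraint} of $f\in[X\to L]$ is a pair $(U,a)\in\OO(X)\times L$ with $U\ll f^{-1}(\Up a)$. If $a\ll f(x)$, then $f$ has a constraint $(U,a)$ with $x\in U$. A map $h$ \emph{satisfies} $(U,a)$ if $h(U)\subseteq\up a$. Equivalently, $h$ lies above the step function $U\searrow a$, which is $a$ on $U$ and $\bot$ elsewhere.

For a finite set $\tau$ of pairs, let $N(\tau)$ be the set of maps having every member of $\tau$ as a constraint. It is Scott-open, because each map $h\mapsto h^{-1}(\Up a)$ is Scott-continuous, and its elements satisfy $\tau$. Thus $U\searrow a\ll f$ for every constraint of $f$, and $f$ is the least upper bound of these step functions. In particular, if $[X\to L]$ is a domain, then any finite set of constraints of $f$ is satisfied by some $g\ll f$.

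\begin{lemma}\label{lem:finite}
If $(X,L)$ is admissible and $g\ll f$, then $f$ has a finite set $\sigma$ of constraints such that every map satisfying $\sigma$ lies above $g$.
\end{lemma}
\begin{proof}
The sets $\up(U\searrow a)$, for the constraints $(U,a)$ of $f$, are Lawson-closed. Their intersection $\up f$ is contained in the open set $\Up g$. Apply compactness.
\end{proof}

Let $\uu$ be an ultrafilter on $[X\to L]$. A property holds for \emph{most} $h$ if the set of maps having it belongs to $\uu$. For $x\in X$, let $I_\uu(x)$ be the set of $a\in L$ for which there are \emph{witnesses} $b\gg a$ and an open $V\ni x$ with $h(V)\subseteq\up b$ for most $h$. This is a lower set containing $\bot$.

\begin{lemma}\label{lem:test}
The pair $(X,L)$ is admissible provided that
\begin{enumerate}
\item each $f$ is a directed supremum of maps $g$ such that $f\in N(\tau)\subseteq\up g$ for some finite $\tau$ depending on $g$;
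\item every set $I_\uu(x)$ is directed.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $g$ in (i) are way below $f$, so $[X\to L]$ is a domain. Fix $\uu$ and put $\ell(x)=\sup I_\uu(x)$. Suppose $b,V$ witness $a\in I_\uu(x)$, and choose $a\ll a'\ll b$. Then $a'\in I_\uu(y)$, and hence $a\ll\ell(y)$, for all $y\in V$. It follows that $I_\uu(x)=\Down\ell(x)$ and that $\ell$ is continuous.

Let $(U,a)$ be a constraint of $\ell$, and choose $U\ll U'\ll\ell^{-1}(\Up a)$. Finitely many open sets witnessing $a$ cover $U'$, so most $h$ map $U'$ into $\Up a$. Hence $N(\tau)\in\uu$ whenever $\ell\in N(\tau)$. By (i), every Scott neighborhood of $\ell$ belongs to $\uu$.

Now let $\up k\in\uu$ and $a\ll b\ll k(x)$. Then $b$ and $k^{-1}(\Up b)$ witness $a\in I_\uu(x)$. Thus $k\leq\ell$. So $\uu$ converges to $\ell$ in the Lawson topology.
\end{proof}

\section{Function spaces into L-domains}

In this section we find the admissible partners of a single pointed L-domain. The use of relative joins and of decompositions of open sets goes back to \cite{LK,KL}. The additional point is to determine how many open sets have to be intersected.

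\subsection{Relative joins and the posets $B_k$}

Write $[k]=\{1,\ldots,k\}$. We realize $B_k$ as the proper subsets of $[k]$, ordered by inclusion, together with two incomparable elements $t_0,t_1$ above all of them. It is a finite L-domain.

Let $L$ be a pointed L-domain. For a finite set $A\subseteq\dn y$, let $\bigvee_yA$ be its join in $\dn y$. If $y\leq y'$, then $\bigvee_{y'}A\leq\bigvee_yA\leq y$, and so $\bigvee_{y'}A=\bigvee_yA$. Every point $y$ of the open set $\bigcap_{a\in A}\Up a$ has an approximant $y'\ll y$ in that set. Therefore
\begin{equation}\label{eq:join}
\text{on }\textstyle\bigcap_{a\in A}\Up a,\text{ the map }y\mapsto\bigvee_yA\text{ is locally constant and }\bigvee_yA\ll y.
\end{equation}
For an indexed family $(a_i)$, we abbreviate $\{a_i:i\in S\}$ to $a_S$.

\begin{lemma}\label{lem:Bk}
Let $y,z$ be upper bounds of $a_1,\ldots,a_k$ in $L$. Suppose that $\bigvee_ya_S=\bigvee_za_S$ for all proper subsets $S$ of $[k]$, but not for $S=[k]$. Then $k\geq2$ and $B_k$ is a retract of $L$.
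\end{lemma}
\begin{proof}
Joins of at most one element do not depend on the upper bound, so $k\geq2$. The element $\bigvee_ya_{[k]}$ is the directed supremum of the elements $\bigvee_yc_{[k]}$ with $c_i\ll a_i$, and likewise for $z$. So we can fix $c_i\ll a_i$ with $\bigvee_yc_{[k]}\neq\bigvee_zc_{[k]}$.

Define $\pi(w)=\{i:c_i\ll w\}$ if this set is proper. Otherwise put $\pi(w)=t_0$ if $\bigvee_wc_{[k]}=\bigvee_yc_{[k]}$, and $\pi(w)=t_1$ if not. By \eqref{eq:join}, $\pi:L\to B_k$ is continuous.

Define a monotone map $e:B_k\to L$ by $e(t_0)=y$, $e(t_1)=z$ and $e(S)=\bigvee_ya_S=\bigvee_za_S$. Then $\pi e(t_i)=t_i$, and $c_i\ll e(S)$ for $i\in S$. Suppose that $c_j\ll e(S)$ for some $j\notin S$. Then $e([k]\setminus\{j\})$ is an upper bound of $c_{[k]}$ below both $y$ and $z$. This forces $\bigvee_yc_{[k]}=\bigvee_zc_{[k]}$, a contradiction. Hence $\pi e=\id$.
\end{proof}

\subsection{The hierarchy of RW-spaces}

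Repeating a pair shows that $\RW_{k+1}$ implies $\RW_k$. In the situation of $\RW_k$, the traces form a finite Boolean algebra. Its atoms are open and partition $\bigcap_iU_i$, and each locally constant function on $\bigcap_iV_i$ is constant on every atom. The atoms form a finite relatively maximal decomposition in the sense of \cite{KL}. The RW-spaces are exactly the core compact spaces with $\RW_k$ for all $k$.

\begin{theorem}\label{thm:L}
Let $X$ be core compact and $L$ a pointed Lawson-compact L-domain. Then $(X,L)$ is admissible if and only if $X$ has property $\RW_k$ for every $k\geq2$ such that $B_k$ is a retract of $L$.
\end{theorem}
\begin{proof}
\emph{Necessity.} By (P1) we may take $L=B_k$. Let $U_i\ll V_i$ for $i\in[k]$, and put $U=\bigcap_iU_i$ and $V=\bigcap_iV_i$. The set $\mathcal K=\bigcap_i\up(V_i\searrow\{i\})$ is Lawson-compact. Each pair $(U_i,\{i\})$ is a constraint of each member of $\mathcal K$. Hence $\mathcal K$ is covered by finitely many sets $\Up g_j$, where each $g_j$ satisfies all these pairs. In particular $g_j(U)\subseteq\{t_0,t_1\}$.

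For a clopen $C\subseteq V$, let $f_C$ be $t_0$ on $C$, $t_1$ on $V\setminus C$, and $\{i:x\in V_i\}$ at $x\notin V$. Then $f_C\in\mathcal K$, so $g_j\leq f_C$ for some $j$. The two maps agree on $U$, whence $C\cap U=g_j^{-1}(t_0)\cap U$. So there are finitely many traces.

\emph{Sufficiency.} We check condition (i) of Lemma~\ref{lem:test}. For constraints $(U_i,a_i)$, $i\in[n]$, of $f$, put
\[
g(x)=\textstyle\bigvee_{f(x)}\{a_i:x\in U_i\}.
\]
By \eqref{eq:join}, each $x$ has a neighborhood on which $g\geq g(x)$, so $g$ is continuous. The maps obtained in this way form a directed family with supremum $f$.

Choose $U_i\ll V_i\ll f^{-1}(\Up a_i)$, and write $U_S,V_S$ for the intersections over $i\in S$. Call $S\subseteq[n]$ \emph{relevant} if $|S|\geq2$ and $B_{|S|}$ is a retract of $L$. For each relevant $S$, and each atom $A\subseteq U_S$ of the traces of clopen subsets of $V_S$, choose $x_A\in A$ and put $c_A=\bigvee_{f(x_A)}a_S$. Since $c_A\ll f(x_A)$, there is a constraint $(W_A,c_A)$ of $f$ with $x_A\in W_A$. Let $\tau$ consist of these constraints and the pairs $(V_i,a_i)$. Then $f\in N(\tau)$.

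Let $h\in N(\tau)$ and let $S$ be relevant. The function $x\mapsto\bigvee_{h(x)}a_S$ is locally constant on $V_S$, hence constant on each atom $A$. Its value there is $c_A$, because $c_A\leq h(x_A)$. The same applies to $f$, so
\begin{equation}\label{eq:agree}
\textstyle\bigvee_{h(x)}a_S=\bigvee_{f(x)}a_S\qquad(x\in U_S).
\end{equation}
If \eqref{eq:agree} failed at $x$ for some subset $S$ of $\{i:x\in U_i\}$, a minimal such $S$ would be relevant by Lemma~\ref{lem:Bk}. So it never fails, and $g\leq h$.

For condition (ii), let $a_1,a_2\in I_\uu(x)$ have witnesses $b_1,b_2$ and a common open set $V$. Most $h$ map $V$ into the compact set $K=\up b_1\cap\up b_2$. Choose $a_i\ll a_i'\ll b_i$. By \eqref{eq:join}, the function $j(y)=\bigvee_y\{a_1',a_2'\}$ takes finitely many values on $K$.

If it takes only one, put $W=V$. Otherwise $B_2$ is a retract of $L$, so $X$ has $\RW_1$. Choose $x\in U\ll V$ and let $W$ be the atom containing $x$. In both cases $j\circ h$ is constant on $W$ whenever $h(V)\subseteq K$. So there is one value $d$ of $j$ with $h(W)\subseteq\up d$ for most $h$. Since $a_1,a_2\ll d$, some $c\ll d$ lies above both, and $c\in I_\uu(x)$.
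\end{proof}

\begin{proposition}\label{prop:strict}
For every $k\geq1$ there is a core compact space with $\RW_k$ but not $\RW_{k+1}$.
\end{proposition}
\begin{proof}
Give the upper-set topology to the poset with elements $p_i,z_i,w_{i,n},y_n$ $(0\leq i\leq k,\ n\in\mathbb N)$, ordered by
\[
p_j<w_{i,n}\quad(j\neq i),\qquad w_{i,n}<z_i,\qquad w_{i,n}<y_n.
\]
In this topology, $U\ll V$ means that $U\subseteq\up F\subseteq V$ for some finite $F$. The set $\bigcap_{j=0}^k\up p_j=\{y_n:n\in\mathbb N\}$ is infinite and discrete, so $\RW_{k+1}$ fails.

For a proper set $S$ of at least two indices, $\bigcap_{j\in S}\up p_j$ consists of all $y_n$ and all $w_{i,n},z_i$ with $i\notin S$. This set is connected, and so is each $\up p_j$. All other principal filters are finite. Hence an intersection of $k$ sets of the form $\up F$, with $F$ finite, is a finite union of connected sets. This gives $\RW_k$.
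\end{proof}

\section{Web spaces and FS-pairs}

We now turn to the targets that are not L-domains.

\subsection{The six-element obstruction}

Let $\Test$ be the poset $\bot<p,q<r,s<\top$, in which $p,q$ are incomparable and so are $r,s$. The next lemma is a form of Jung's forbidden-retract argument \cite{Jung89}. Its RB case is \cite[Lemma 3.33]{LL}.

\begin{lemma}\label{lem:six}
If a pointed Lawson-compact domain $L$ is not an L-domain, then $\Test$ is a retract of $L$.
\end{lemma}
\begin{proof}
Some $a,b\leq z$ have no join in $\dn z$. Each element of the Lawson-compact set $\up a\cap\up b\cap\dn z$ lies above a minimal one, so this set has distinct minimal elements $c,d$. Then $\up a\cap\up b\cap\dn c\cap\dn d=\varnothing$. By compactness there are $a'\ll a$ and $b'\ll b$ such that $O=\Up a'\cap\Up b'$ misses $\dn c\cap\dn d$.

Define $\pi:L\to\Test$ to be $p$ on $\Up a'\setminus O$, $q$ on $\Up b'\setminus O$, $r$ on $O\cap\dn c$, $s$ on $O\cap\dn d$, $\top$ on the rest of $O$, and $\bot$ elsewhere. The inverse images of $\up p,\up q,\up r,\up s$ are $\Up a',\Up b',O\setminus\dn d,O\setminus\dn c$, so $\pi$ is continuous. Sending $\bot,p,q,r,s,\top$ to $\bot,a,b,c,d,z$ gives a section.
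\end{proof}

\begin{lemma}\label{lem:web}
If $X$ is core compact and $(X,\Test)$ is admissible, then $X$ is a core coherent web space.
\end{lemma}
\begin{proof}
The web property is \cite[Proposition 3.24]{LL}. Core coherence is obtained in \cite[Lemma 3.22]{LL} together with compactness, using a further target, so we give the argument separately.

Let $U_i\ll V_i$ for $i=1,2$, and put $V=V_1\cap V_2$. Let $f$ be $\top$ on $V$, $p$ on $V_1\setminus V$, $q$ on $V_2\setminus V$, and $\bot$ elsewhere. Choose $g\ll f$ satisfying $(U_1,p)$ and $(U_2,q)$. Let $(O_\alpha)$ be a directed family of open sets with union $V$. Changing $f$ to $r$ on $V\setminus O_\alpha$ gives a directed family with supremum $f$, and so does changing it to $s$. Hence, for some $\alpha$, we have $g\leq r$ and $g\leq s$ on $V\setminus O_\alpha$. No element lies above $p,q$ and below $r,s$. Thus $U_1\cap U_2\subseteq O_\alpha$.
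\end{proof}

\subsection{Finite separation}

\begin{definition}\label{def:fs}
Let $X$ be core compact, $L$ a pointed domain, and $f,g\in[X\to L]$. We say that $g$ is \emph{finitely separated from $f$}, and write $g\prec f$, if $f$ has a finite set $\tau$ of constraints with the following property:
\[
\text{whenever }g(x)\neq\bot,\text{ some }(U,m)\in\tau\text{ has }x\in U\text{ and }g(x)\leq m.
\]
The pair $(X,L)$ is an \emph{FS-pair} if every $f$ is a directed supremum of maps $g\prec f$.
\end{definition}

Every map satisfying the separating set $\tau$ lies above $g$. Consequently, $(X,L)$ is an FS-pair as soon as each finite set of constraints of each $f$ is satisfied by some $g\prec f$.

\begin{proposition}\label{prop:suff}
Let $X$ be a core compact web space and $L$ a pointed Lawson-compact domain. If $(X,L)$ is an FS-pair, then it is admissible.
\end{proposition}
\begin{proof}
Condition (i) of Lemma~\ref{lem:test} holds by the preceding observation. For (ii), let $a_1,a_2\in I_\uu(x)$ have witnesses $b_1,b_2$ and $V$. For each $y\in K=\up b_1\cap\up b_2$ there are $c\ll d\ll y$ with $a_1,a_2\leq c$. By compactness, finitely many of the sets $\Up d$ cover $K$. Let $(c_l,d_l)$, $l\in[n]$, be the corresponding pairs.

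For most $h$, the $n$ open sets $h^{-1}(\Up d_l)$ cover $V$. One of them then contains the neighborhood $W$ of $x$ given by (P5). As $\uu$ is an ultrafilter, a single index $l$ works for most $h$. Hence $c_l\in I_\uu(x)$.
\end{proof}

For $X=L$ and $f=\id$, the next result gives Jung's theorem that a pointed domain with a Lawson-compact continuous function space is an FS-domain \cite{Jung90}. The idea of altering a map on a principal ideal is taken from Jung's work.

\begin{proposition}\label{prop:nec}
Let $X$ be core compact and core coherent, and let $L$ be a pointed domain. If $(X,L)$ is admissible, then $g\ll f$ implies $g\prec f$. In particular, $(X,L)$ is an FS-pair.
\end{proposition}
\begin{proof}
Separating sets pull back from the sobrification, so we may assume that $X$ is sober. Take $\sigma=\{(U_i,a_i):i\in[n]\}$ for $g\ll f$ as in Lemma~\ref{lem:finite}. Choose compact saturated sets $K_i$ with $U_i\subseteq K_i\subseteq f^{-1}(\Up a_i)$. The map equal to $f$ on $\bigcup_iU_i$ and to $\bot$ elsewhere satisfies $\sigma$. Hence $g=\bot$ outside $K=\bigcup_iK_i$. Since $K$ is patch-compact, it is enough to find, for each $x\in K$, a constraint $(U,m)$ of $f$ and a patch neighborhood $W\subseteq U$ of $x$ on which $g\leq m$.

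For $t\in X$, define a continuous map, using (P3), by
\[
k_t(y)=\begin{cases}f(y),&y\leq t,\\ f(t),&y\nleq t.\end{cases}
\]
Fix $x\in K$ and put $S=\{i:x\in K_i\}$. For $i\in S$ we have $k_x(K_i)\subseteq\Up a_i$, so $(U_i,a_i)$ is a constraint of $k_x$. Choose $e\ll k_x$ satisfying these constraints. The constant maps with values in $\Down f(x)$ form a directed family with supremum above $k_x$. Hence there is $m\ll f(x)$ with $e(y)\leq m$ for all $y$. Choose a constraint $(U,m)$ of $f$ with $x\in U$.

Apply Lemma~\ref{lem:finite} to $e\ll k_x$. This gives finitely many constraints $(V_l,b_l)$ of $k_x$, and we discard those with $V_l=\varnothing$. Then $b_l\ll f(x)$, since all values of $k_x$ lie below $f(x)$. Choose compact saturated sets $Q_l$ with $V_l\subseteq Q_l\subseteq k_x^{-1}(\Up b_l)$, and put
\[
R_l=\up\bigl(Q_l\setminus f^{-1}(\Up b_l)\bigr).
\]
This set is compact saturated. It omits $x$, because $k_x=f$ on $\dn x$. Therefore
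\[
W=\Bigl(U\cap\bigcap_lf^{-1}(\Up b_l)\Bigr)\setminus\Bigl(\bigcup_lR_l\cup\bigcup_{i\notin S}K_i\Bigr)
\]
is a patch neighborhood of $x$.

Let $t\in W$ and $y\in V_l$. If $y\leq t$, then $k_t(y)=f(y)\gg b_l$, since $t\notin R_l$. If $y\nleq t$, then $k_t(y)=f(t)\gg b_l$. Thus $k_t$ satisfies every $(V_l,b_l)$, and $e\leq k_t$. In particular $e\leq f$ on $\dn t$. So the map $h$ equal to $e$ on $\dn t$ and to $f$ elsewhere is continuous.

For $i\in S$, the map $h$ satisfies $(U_i,a_i)$ because both $e$ and $f$ do. For $i\notin S$, it does so because $K_i\cap\dn t=\varnothing$. Hence $g\leq h$, and $g(t)\leq e(t)\leq m$.
\end{proof}

\subsection{The classification theorem}

\begin{theorem}\label{thm:main}
Let $L$ be a pointed dcpo with at least two elements. A pair $(X,L)$ is admissible if and only if $X$ is core compact, $L$ is a Lawson-compact domain, and one of the following holds:
\begin{enumerate}
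\item $L$ is an L-domain, and $X$ has $\RW_k$ whenever $B_k$ is a retract of $L$;
\item $L$ is not an L-domain, $X$ is a core coherent web space, and $(X,L)$ is an FS-pair.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(X,L)$ be admissible. By (P1), $L$ is a Lawson-compact domain. The two-element chain $\mathbf2$ is a retract of $L$, so $\OO(X)\cong[X\to\mathbf2]$ is continuous. If $L$ is an L-domain, apply Theorem~\ref{thm:L}. Otherwise apply Lemmas~\ref{lem:six} and~\ref{lem:web} and Proposition~\ref{prop:nec}. The converse is given by Theorem~\ref{thm:L} and Proposition~\ref{prop:suff}.
\end{proof}

For a pointed L-domain $L$, let $\beta(L)$ be the supremum of the $k$ for which $B_k$ is a retract of $L$, with $\beta(L)=1$ if there is none. By Lemma~\ref{lem:Bk}, $\beta(L)=1$ exactly when $L$ is bounded complete.

\begin{corollary}
For a pointed RB-domain $L$ with at least two elements, the spaces admissible with $L$ are those listed in Table~\ref{tab}. Every listed class occurs, and the classes decrease strictly.
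\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Pointed RB-domain $L$&Spaces $X$ with $(X,L)$ admissible\\
\midrule
bounded complete&core compact spaces\\
L-domain, $\beta(L)=k$ $(k=2,3,\ldots)$&core compact spaces with $\RW_k$\\
L-domain, $\beta(L)=\infty$&RW-spaces\\
not an L-domain&core compact, core coherent web spaces\\
\bottomrule
\end{tabular}
\caption{The Lawson--Mislove problem for pointed RB-domains.}
\label{tab}
\end{table}

\begin{proof}
Let $X$ be a core compact, core coherent web space. Then $X_\bot$ has these properties and is compact, so $[X_\bot\to L]$ is an RB-domain by \cite[Theorem 3.25]{LL}. Its retract $[X\to L]$ is one too. Together with Theorem~\ref{thm:main}, this gives the table. Taking $L=B_k$ shows that the last class is contained in the others.

The rows are realized by $\mathbf2$, $B_k$, $\prod_{k\geq2}B_k$ and $\Test$. Strictness follows from Proposition~\ref{prop:strict} and from the Euclidean interval $[0,1]$, which is an RW-space but not a web space.
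\end{proof}

\subsection{Targets without a least element}

In this subsection $L$ is a Lawson-compact domain with minimal elements $\rho_1,\ldots,\rho_n$. By (P1) and (P2), admissibility of $(X,L)$ or of $(X,L_\bot)$ implies that of every $(X,\up\rho_k)$.

\begin{proposition}\label{prop:lift}
Let $X$ be a core compact, core coherent web space.
\begin{enumerate}
\item If every $(X,\up\rho_k)$ is admissible, then so is $(X,L_\bot)$.
\item If $X$ is compact and $(X,L_\bot)$ is admissible, then so is $(X,L)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $\sigma$ be a finite set of constraints of $f:X\to L_\bot$. By Proposition~\ref{prop:suff}, it suffices to find $g\prec f$ satisfying $\sigma$. We may discard the constraints with value $\bot$. Put $O_k=f^{-1}(\up\rho_k)$, and choose $C_k\ll O_k$ so that $\bigcup_kC_k$ contains the open sets occurring in $\sigma$. Let $f_k:X\to\up\rho_k$ equal $f$ on $O_k$ and $\rho_k$ elsewhere.

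We successively choose maps $g_k\prec f_k$ and finite sets $\tau_k$ of constraints of $f$. For $(U,a)\in\sigma\cup\tau_1\cup\cdots\cup\tau_{k-1}$, core coherence gives $U\cap C_k\ll f^{-1}(\Up a)\cap O_k$. At each point $x$ of the right-hand side, some $a'\ll f(x)$ lies above both $a$ and $\rho_k$. So $U\cap C_k$ is covered by the open sets of finitely many constraints $(U',a')$ of $f_k$ with $a'\geq a$. By Proposition~\ref{prop:nec}, there is therefore $g_k\prec f_k$ such that
\begin{equation}\label{eq:glue}
g_k(U\cap C_k)\subseteq\up a\qquad\text{for all }(U,a)\in\sigma\cup\tau_1\cup\cdots\cup\tau_{k-1}.
\end{equation}
Let $\tau_k$ consist of $(C_k,\rho_k)$ and the pairs $(U\cap C_k,m)$, where $(U,m)$ runs through a separating set for $g_k\prec f_k$. These are constraints of $f$, again by core coherence. For every $x\in C_k$, some $(U,m)\in\tau_k$ has $x\in U$ and $g_k(x)\leq m$.

By \eqref{eq:glue}, it follows that $g_k\leq g_l$ on $C_k\cap C_l$ for $k<l$. Define $g(x)=\max\{g_k(x):x\in C_k\}$, with value $\bot$ outside $\bigcup_kC_k$. For a Scott-open $O\subseteq L$ we have $g^{-1}(O)=\bigcup_k(C_k\cap g_k^{-1}(O))$, so $g$ is continuous. It satisfies $\sigma$, and $\bigcup_k\tau_k$ shows that $g\prec f$.

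(ii) Since $X$ is compact, $[X\to L]$ is Scott-open in $[X\to L_\bot]$. For each $x$, take the neighborhood $W_x$ given by (P5) for $V=X$ and $n$. Then
\[
[X\to L]=\bigcap_{x\in X}\bigcup_{k=1}^n\up(W_x\searrow\rho_k),
\]
which is Lawson-closed. A Scott-open subset of a domain is a domain whose Lawson topology is no finer than the induced one. This proves the claim.
\end{proof}

\begin{theorem}\label{thm:nonpointed}
Suppose that $n\geq2$.
\begin{enumerate}
\item Assume that no two of the $\rho_k$ have a common upper bound. Then $(X,L)$ is admissible if and only if $X$ has finitely many clopen subsets and every $(X,\up\rho_k)$ is admissible.
\item Assume that two of the $\rho_k$ have a common upper bound. Assume also that some $\up\rho_k$ is not an L-domain, or that $X$ is a core compact, core coherent web space. Then $(X,L)$ is admissible if and only if $X$ is compact and $(X,L_\bot)$ is admissible.
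\end{enumerate}
\end{theorem}
\begin{proof}
(i) The two-element antichain is a retract of $L$. The maps into it form an antichain indexed by the clopen subsets of $X$, which is Lawson-compact only if it is finite. Conversely, write $X$ as a finite disjoint union of connected clopen sets $X_j$. Then $[X\to L]\cong\prod_j\coprod_k[X_j\to\up\rho_k]$, and $[X_j\to\up\rho_k]$ is a retract of $[X\to\up\rho_k]$. Apply (P1).

(ii) Either side of the equivalence makes every $(X,\up\rho_k)$ admissible. So, by Theorem~\ref{thm:main} or by assumption, $X$ is a core compact, core coherent web space. In view of Proposition~\ref{prop:lift}, it remains to see that admissibility of $(X,L)$ forces compactness.

Let $\rho_1,\rho_2\leq t$, say, and let $(O_\alpha)$ be a directed open cover of $X$. The maps equal to $t$ on $O_\alpha$ and to $\rho_2$ elsewhere have supremum above the constant map $\rho_1$. That map is minimal in a domain, hence compact. So $O_\alpha=X$ for some $\alpha$.
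\end{proof}

\section{Maximality of the class of RB-domains}

In this section, a \emph{test domain} is a countably based, pointed, Lawson-compact algebraic domain.

\subsection{Deflations and labelled levels}

The first lemma is folklore.

\begin{lemma}\label{lem:rb}
A domain $D$ is an RB-domain if, for every finite family of pairs $a_i\ll b_i$, there is a deflation $d$ with $a_i\leq d(b_i)$ for all $i$.
\end{lemma}
\begin{proof}
By interpolation, we can also arrange $a_i\leq d^2(b_i)$. Any deflation satisfies $d(y)\ll y$, because its image is finite. So, given deflations $d_1,d_2$, there is a deflation $d$ with $d^2(m)\geq d_j(m)$ for all $m\in d_j(D)$ and $j=1,2$. Then $d^2\geq d^2d_j\geq d_j^2$. Thus the squares of deflations form a directed family with supremum $\id$.
\end{proof}

\begin{lemma}\label{lem:patch}
Let $D$ be a domain whose principal ideals are RB-domains. Suppose that for every finite family $a_i\ll b_i$ there is a Scott-continuous $\delta\leq\id$ with $a_i\leq\delta(b_i)$ whose image lies in finitely many principal ideals. Then $D$ is an RB-domain.
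\end{lemma}
\begin{proof}
By interpolation, choose such a map $\delta_0$ with $a_i\ll\delta_0(b_i)$, and let its image lie in $\dn m_1\cup\cdots\cup\dn m_N$. Suppose that $\delta_{j-1}\leq\delta_0$ has been defined, with $a_i\ll\delta_{j-1}(b_i)$. Choose a deflation $d_j$ of $\dn m_j$ such that $a_i\ll d_j\delta_{j-1}(b_i)$ for those $i$ with $\delta_{j-1}(b_i)\leq m_j$. Extend it by the identity outside $\dn m_j$. The extension $e_j$ is Scott-continuous by (P3). Put $\delta_j=e_j\delta_{j-1}$.

If $\delta_0(y)\leq m_j$, then $\delta_N(y)$ belongs to the finite set $e_N\cdots e_{j+1}d_j(\dn m_j)$. So $\delta_N$ is a deflation with $a_i\ll\delta_N(b_i)$, and Lemma~\ref{lem:rb} applies.
\end{proof}

The next construction uses the labels and the covering step of Luan and Li \cite[Section 5.1]{LL}. As only finitely many pairs $a_i\ll b_i$ are involved, a sequence of finite levels can replace their presheaves.

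\begin{lemma}\label{lem:levels}
Let $D$ be a pointed Lawson-compact domain, with a finite family $a_i\ll b_i$. There are a pointed poset $P$, which is the union of finite lower sets $P_0\subseteq P_1\subseteq\cdots$, families $\cT_n$ of nonempty lower subsets of $P_n$, a monotone map $v:P\to D$, and a Scott-continuous map $s:D\to\Idl(P)$, such that:
\begin{enumerate}
\item $v(p)\leq y$ for all $p\in s(y)$, and for each $i$ some $p_i\in s(b_i)\cap P_0$ has $a_i\ll v(p_i)$;
\item $s(y)\cap P_n\in\cT_n$ for all $y$ and $n$;
\item the strict lower set of each element of $P_{n+1}\setminus P_n$ belongs to $\cT_n$;
\item if $m>n$ and $T\in\cT_m$, then $T\cap P_n$ has an upper bound in $T\cap P_{n+1}$.
\end{enumerate}
Moreover, $\Idl(P)$ is a test domain. The Scott-continuous map $r(I)=\sup v(I)$ satisfies $rs\leq\id$.
\end{lemma}
\begin{proof}
Each $p$ will also receive a Lawson-closed upper set $K_p\subseteq\Up v(p)$, with $K_q\subseteq K_p$ whenever $p\leq q$. Let $P_0$ consist of a least element, labelled by $\bot$ and $D$, and pairwise incomparable elements $p_i$. Choose $a_i\ll v(p_i)\ll c_i\ll b_i$ and put $K_{p_i}=\up c_i$.

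Given $P_n$, put $T_n(y)=\{p\in P_n:y\in K_p\}$ and $\cT_n=\{T_n(y):y\in D\}$. For $T\in\cT_n$, the set $K_T=\bigcap_{p\in T}K_p$ is compact and lies in $\bigcap_{p\in T}\Up v(p)$. So there are finitely many pairs $u_j\ll w_j$ such that each $u_j$ bounds $v(T)$ and the sets $\Up w_j$ cover $K_T$. For each $T$ and $j$, adjoin a new element $q$ with strict lower set $T$, and put $v(q)=u_j$ and $K_q=K_T\cap\up w_j$. This defines $P_{n+1}$ and gives (iii). For each $y$, the set $T_n(y)$ has an upper bound in $T_{n+1}(y)$, which gives (iv).

Put $s(y)=\{p:y\in\intr K_p\}$. Then $s(y)\cap P_n=\bigcup_{y'\ll y}T_n(y')$. This directed union is finite, so it equals $T_n(y')$ for one $y'\ll y$. This proves (ii). It also shows that $s(y)\cap P_n$ has an upper bound in $T_{n+1}(y')\subseteq s(y)$, so $s(y)$ is an ideal. The sets $\{y:p\in s(y)\}$ are Scott-open, so $s$ is Scott-continuous. Assertion (i) and the inequality $rs\leq\id$ are clear.

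By (iii) and (iv), every upper bound of two elements of $P_n$ lies above one in the finite set $P_{n+1}$. So $\Idl(P)$ is Lawson-compact by (P6).
\end{proof}

\subsection{The largest class of targets}

\begin{proposition}\label{prop:top}
Let $D$ be a pointed Lawson-compact domain with a greatest element $\top$. If $[X\to D]$ is continuous for every test domain $X$, then $D$ is an RB-domain.
\end{proposition}
\begin{proof}
Fix a finite family $a_i\ll b_i$ and apply Lemma~\ref{lem:levels}. Enlarge $P$ to a poset $P^+$ by adding an element $(n,T)$ for each $n$ and each $T\in\cT_n$. The only new relations are
\[
p<(n,T)\iff p\in T,\qquad (n,T)\leq(n,T')\iff T\subseteq T'.
\]
A new element has finitely many upper bounds. For two elements of $P_n$, Lemma~\ref{lem:levels}(iv) shows that each upper bound $(m,T)$ with $m>n$ lies above one in $P_{n+1}$. So $X=\Idl(P^+)$ is a test domain by (P6). We identify $[X\to D]$ with the monotone maps $P^+\to D$.

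Let $f$ equal $v$ on $P$ and $\top$ on the new elements. Since $a_i\ll f(p_i)$, there is $g\ll f$ with $g(p_i)\geq a_i$ for all $i$. Put
\[
d_n(y)=g\bigl(n,\,s(y)\cap P_n\bigr).
\]
Each $d_n:D\to D$ is Scott-continuous, has finite image, and satisfies $d_n(b_i)\geq g(p_i)\geq a_i$. By Lemma~\ref{lem:rb}, it suffices to show that $d_n\leq\id$ for some $n$.

Suppose not, and choose $y_n$ with $d_n(y_n)\nleq y_n$ for every $n$. Define $f_l$ by changing the value of $f$ to $y_n$ at each $(n,T)$ with $n\geq l$ and $T\subseteq s(y_n)$. By Lemma~\ref{lem:levels}(i), $f_l$ is monotone. The sequence $(f_l)$ increases to $f$, so $g\leq f_l$ for some $l$. Evaluating at $(l,s(y_l)\cap P_l)$ gives $d_l(y_l)\leq y_l$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:targets}
The following conditions on a dcpo $L$ are equivalent:
\begin{enumerate}
\item $L$ is an RB-domain;
\item $(X,L)$ is admissible for every compact, core compact, core coherent web space $X$;
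\item $(X,L)$ is admissible for every test domain $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is part of \cite[Theorem 3.25]{LL}, and (ii)$\Rightarrow$(iii) is immediate. Assume (iii). Then $L$ is a Lawson-compact domain, and $D=L_\bot$ also satisfies (iii) by Proposition~\ref{prop:lift}(i). Each principal ideal of $D$ is a retract with a greatest element, so it is an RB-domain by Proposition~\ref{prop:top}.

Given a finite family $a_i\ll b_i$ in $D$, apply Lemma~\ref{lem:levels}. Choose $g\ll r$ in $[\Idl(P)\to D]$ with $g(\dn p_i)\geq a_i$. By Proposition~\ref{prop:nec}, $g\prec r$, so the image of $g$ lies in finitely many principal ideals. The map $\delta=gs$ satisfies $\delta\leq rs\leq\id$ and $\delta(b_i)\geq a_i$. By Lemma~\ref{lem:patch}, $D$ is an RB-domain.

In a directed family of deflations with supremum $\id_D$, the members from some point on fix the finitely many minimal elements of $L$. These members restrict to $L$, so $L$ is an RB-domain.
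\end{proof}

\begin{corollary}
A pointed FS-domain $L$ is an RB-domain if and only if $[X\to L]$ is continuous for every test domain $X$. In particular, there is a countably based Lawson-compact algebraic domain whose function space into Lawson's closed-disk domain is not continuous.
\end{corollary}
\begin{proof}
Necessity follows from Theorem~\ref{thm:targets}. Conversely, continuity passes to retracts, so the principal ideals of $L$ are RB-domains by Proposition~\ref{prop:top}. The finitely separated maps on $L$ supply the remaining hypothesis of Lemma~\ref{lem:patch}. Finally, the closed-disk domain is a pointed FS-domain \cite{Jung90}, and Chen, Kou and Lyu \cite{CKL} proved that it is not an RB-domain.
\end{proof}

\subsection{The largest class of sources}

The target in the next proof is a variant of Plotkin's non-bifinite ladder, with levels of varying width.

\begin{proposition}\label{prop:C}
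Let $X$ be a sober, core compact, core coherent web space. If $(X,L)$ is admissible for every test domain $L$, then $X$ is a C-space.
\end{proposition}
\begin{proof}
Suppose not. Then there are a point $x$ and a compact saturated set $K$ with $x\in O=\intr K$ such that $x\notin\intr\up z$ for all $z\in K$.

For each open $V\ni x$, some finite subset of $V\cap\dn x$ has no lower bound in $K$. Otherwise compactness would give a lower bound $z\in K$ of all of $V\cap\dn x$. Then $\up z\supseteq\up(V\cap\dn x)$ would be a neighborhood of $x$.

Choose an open set $V_1$ with $x\in V_1\ll O$. Given $V_n\ni x$, choose a finite $F_n\subseteq V_n\cap\dn x$ without a lower bound in $K$. For each $y\in F_n$, let $W_y\subseteq V_n$ be the neighborhood of $y$ given by (P5) for covers of $V_n$ by $|F_n|$ sets. Put $V_{n+1}=\bigcap_{y\in F_n}W_y$. This open set contains $x$, since $F_n\subseteq\dn x$.

Put $F_0=\{0,1\}$, and order the set
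\[
L=\bigl\{(S_n)_{n\geq0}:S_n\subseteq F_n,\ \text{and}\ S_{n+1}\neq\varnothing\Leftrightarrow|S_n|\geq2\ \text{for all }n\bigr\}
\]
by coordinatewise inclusion. Directed suprema are coordinatewise unions, and the sequences that are eventually empty are compact. Any other sequence is the directed supremum of the eventually empty ones below it. Indeed, each of those lies below a truncation $(S_0,\ldots,S_n,\{y\},\varnothing,\ldots)$ with $y\in S_{n+1}$. Also, $L$ is closed in a product of finite discrete spaces, in which the principal filters of compact elements of $L$ are relatively clopen. Hence $L$ is a test domain.

Define $f:X\to L$ as follows. Outside $O$, let $f=\bot$. For $t\in O$, let $f(t)=(S_n(t))_n$, where $S_0(t)=F_0$ and
\[
S_{n+1}(t)=\begin{cases}\{y\in F_{n+1}:t\nleq y\},&|S_n(t)|\geq2,\\ \varnothing,&\text{otherwise.}\end{cases}
\]
The first set is nonempty, because $t\in K$ is not a lower bound of $F_{n+1}$. By induction the sets $\{t\in O:y\in S_n(t)\}$ are open, so $f$ is continuous.

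Choose $g\ll f$ satisfying the two constraints $(V_1,(\{i\},\varnothing,\ldots))$, $i=0,1$, and write $g(t)=(G_n(t))_n$. By Proposition~\ref{prop:nec}, $g(x)\ll f(x)$. Hence $g(x)$ is eventually empty.

We claim, however, that $|G_n(t)|\geq2$ for all $t\in V_{n+1}$. This holds for $n=0$. If it holds for $n-1$, then the open sets $A_z=\{t:z\in G_n(t)\}$, $z\in F_n$, cover $V_n$. So for each $y\in F_n$ there is $z(y)\in F_n$ with $W_y\subseteq A_{z(y)}$. Since $z(y)\in G_n(y)\subseteq S_n(y)$, we have $z(y)\neq y$. A self-map of $F_n$ without fixed points takes at least two values, and all values $z(y)$ lie in $G_n(t)$ for $t\in V_{n+1}$. This proves the claim. Taking $t=x$ gives a contradiction.
\end{proof}

The last step of the next proof obtains a finite image from finite principal ideals, a device also used in \cite{SHXZ,LL}.

\begin{theorem}
The following conditions on a space $X$ are equivalent:
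\begin{enumerate}
\item the sobrification of $X$ is an RB-domain with its Scott topology;
\item $(X,L)$ is admissible for every Lawson-compact domain $L$;
\item $(X,L)$ is admissible for every countably based Lawson-compact algebraic domain $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow$(ii) follows from (P4) and \cite[Theorem 5.24]{LL}, and (ii)$\Rightarrow$(iii) is immediate. Assume (iii), and replace $X$ by its sobrification. Theorem~\ref{thm:main}, applied to $\Test$, shows that $X$ is a core compact, core coherent web space. Theorem~\ref{thm:nonpointed}(ii), applied to two incomparable points with a top, shows that it is compact. By Proposition~\ref{prop:C}, it is a sober C-space. Hence $X$ is a Lawson-compact domain.

Take a finite family $a_i\ll b_i$ in $X$, enlarged to include $\rho\ll\rho$ for each minimal element $\rho$. Apply Lemma~\ref{lem:levels} to $D=X_\bot$. Since $\dn p_i\ll s(b_i)$, there is $g\ll s|_X$ in $[X\to\Idl(P)]$ with $p_i\in g(b_i)$ for all $i$.

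By Proposition~\ref{prop:nec}, $g\prec s|_X$. So the image of $g$ lies below finitely many compact elements of $\Idl(P)$. These are finite subsets of $P$, and therefore $g$ has finite image. We have $rg(y)\leq y$ for all $y\in X$, and $rg(b_i)\geq a_i$. In particular $rg(\rho)=\rho$ for each minimal $\rho$, so $rg$ takes its values in $X$. Thus $rg$ is a deflation of $X$, and Lemma~\ref{lem:rb} completes the proof.
\end{proof}

\end{document}
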